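\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\sep}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{prop}[Lemma]{Proposition}
\newtheorem{conj}[Lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}
\newtheorem{eg}[Lemma]{Example}

\title{The tame--wild dichotomy for separating semi-invariants of quivers}
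\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\SI(Q,\alpha)$ be the ring of semi-invariants of a quiver $Q$ with dimension vector $\alpha$, and let $d$ be its Krull dimension. The least size of a separating set for this ring lies between $d$ and $2d+1$. Elmer conjectured that a connected quiver has finite or tame type precisely when $d+1$ semi-invariants always suffice, and proved this for loop quivers and Kronecker quivers.

We prove the conjecture for all quivers, and show that it reflects a dichotomy between individual dimension vectors. If the canonical decomposition of $\alpha$ consists of real and isotropic roots, then $\SI(Q,\alpha)$ is a complete intersection with at most $d+3n$ generators, where $n$ is the number of vertices. For every other $\alpha$, the least size of a separating set for $\SI(Q,p\alpha)$ is $2d-O(\sqrt d)$ as $p\to\infty$, where now $d=\dim\SI(Q,p\alpha)$. This determines the leading term of that size along every ray of dimension vectors, for every quiver.
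\end{abstract}

\section{Background}

\subsection{Representations of quivers}
We work over $\C$. Throughout, $Q$ is a finite quiver whose vertex set $Q_0$ has $n$ elements. Loops and oriented cycles are allowed, and an arrow $a$ runs from $ta$ to $ha$. The representations with dimension vector $\alpha$ form a vector space $\vv_\alpha$. The groups $\GL_\alpha=\prod_v\GL_{\alpha(v)}$ and $\SL_\alpha=\prod_v\SL_{\alpha(v)}$ act on it by change of basis. The Euler form
\[\langle\alpha,\beta\rangle=\sum_v\alpha(v)\beta(v)-\sum_a\alpha(ta)\beta(ha)\]
computes $\dim\Hom-\dim\Ext^1$ for representations with these dimension vectors. We put $(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$, and write $\epsilon_v$ for the unit vectors. A connected quiver has finite or tame type if its underlying graph is Dynkin or Euclidean (a single loop is Euclidean). Otherwise it is wild.

A \emph{weight} is an integral linear form $\theta$ on $\Z^{Q_0}$. A nonzero representation is \emph{$\theta$-stable} if $\theta$ vanishes on its dimension vector and is negative on those of its proper nonzero subrepresentations. Weak inequalities define $\theta$-semistability. We call a dimension vector $\theta$-stable if some representation with that dimension vector is.

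The dimension vectors of the indecomposable summands of a general element of $\vv_\alpha$ form the \emph{canonical decomposition} of $\alpha$ \cite{Kac2}. Each summand $\beta$ has $\langle\beta,\beta\rangle\le1$. It is \emph{real} if this number is $1$ and \emph{isotropic} if it is $0$. We define
\[\omega(\alpha)=-\sum\langle\beta,\beta\rangle,\]
summed over the summands $\beta$ with $\langle\beta,\beta\rangle<0$. We call $\alpha$ \emph{tame} if $\omega(\alpha)=0$, and \emph{wild} otherwise.

\subsection{Separating invariants}
Let a reductive group $G$ act linearly on $\vv$. A set of invariants is \emph{separating} if it distinguishes any two points which some invariant distinguishes \cite{DK}. Equivalently, it defines an injective morphism on $\vv\git G=\Spec\C[\vv]^G$. If $d=\dim\C[\vv]^G$, then no separating set has fewer than $d$ elements, and one with at most $2d+1$ elements exists \cite[Theorem~5.3]{KK}.

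Kemper's \emph{separating variety} $\sep_{G,\vv}\subseteq\vv^2$ consists of the pairs of points with the same image in $\vv\git G$ \cite{Kemper}. A separating set of size $\nu$ provides $\nu$ equations for it. Obstructions to defining $\sep_{G,\vv}$ by few equations therefore give lower bounds. Dufresne and Jeffries developed this approach for finite groups and tori \cite{DJ1,DJ2}.

\subsection{Semi-invariants and representation type}
We write
\[\SI(Q,\alpha)=\C[\vv_\alpha]^{\SL_\alpha},\qquad X_\alpha=\Spec\SI(Q,\alpha),\qquad d(\alpha)=\dim X_\alpha,\]
and let $\gamma(\alpha)$ be the least size of a separating set for $\SI(Q,\alpha)$. Thus
\begin{equation}\label{range}
d(\alpha)\le\gamma(\alpha)\le2d(\alpha)+1.
\end{equation}

Skowro\'nski and Weyman \cite{SW} proved that a connected quiver has finite or tame type if and only if all the rings $\SI(Q,\alpha)$ are complete intersections. They also proved that these rings are then polynomial rings or hypersurfaces. Separating sets can be far smaller than generating sets, so it is not clear that they too detect wildness. Elmer \cite{E2} conjectured that they do.

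\begin{conj}[Elmer]\label{conj}
A connected quiver has finite or tame type if and only if $\gamma(\alpha)\le d(\alpha)+1$ for all $\alpha$.
\end{conj}

Following his work on $2\times2$ matrices \cite{E1,E2}, Elmer \cite{E3} proved the conjecture for quivers with one vertex and for the generalised Kronecker quivers. He found all the irreducible components of the separating variety for simultaneous conjugation of $p\times p$ matrices. From these he obtained $\gamma\ge d+p-1$ outside a few small cases, which is the most that the dimensions of the components can give.

\subsection{Main results}
Our first result settles Conjecture \ref{conj}. It also shows that every wild quiver approaches the upper end of the range \eqref{range}.

\begin{Theorem}\label{mainconj}
For a connected quiver $Q$ the following are equivalent:
\begin{enumerate}
\item $Q$ has finite or tame type;
\item $\gamma(\alpha)\le d(\alpha)+1$ for all $\alpha$;
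\item there are constants $\varepsilon>0$ and $C$ with $\gamma(\alpha)\le(2-\varepsilon)d(\alpha)+C$ for all $\alpha$.
\end{enumerate}
\end{Theorem}

A wild quiver has both tame and wild dimension vectors. Our main theorem says that this distinction governs the size of separating sets, and that no intermediate growth occurs along a ray.

\begin{Theorem}\label{maindich}
Let $Q$ be any quiver and $\alpha$ any dimension vector. Then $d(p\alpha)=\omega(\alpha)p^2+O(p)$ as $p\to\infty$, and the following hold.
\begin{enumerate}
\item[(a)] Suppose $\alpha$ is tame. For every $p\ge1$, the ring $\SI(Q,p\alpha)$ is a complete intersection generated by at most $d(p\alpha)+3n$ elements. If $Q$ has no oriented cycles then $d(p\alpha)+n$ elements suffice.
\item[(b)] Suppose $\alpha$ is wild. For every $p\ge4$, the ring $\SI(Q,p\alpha)$ is not a complete intersection, and
\[\gamma(p\alpha)\ge2\omega(\alpha)\,p(p-5)-n.\]
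Consequently $\gamma(p\alpha)=2d(p\alpha)-O(p)$.
\end{enumerate}
\end{Theorem}

In particular, the complete intersection theorem of Skowro\'nski and Weyman holds one ray at a time. Part (a) was known for Dynkin and Euclidean quivers \cite{SW}, for spaces $\vv_\alpha$ with a dense orbit \cite{SK}, and for isotropic Schur roots of acyclic quivers \cite{PW}. In those cases one even has a polynomial ring or a hypersurface.

With three or more vertices, the phenomenon in (b) does not depend on divisibility. Call a closed cone $\cK\subset\mathbb{R}^{Q_0}$ \emph{fundamental} if every nonzero $\xi\in\cK$ satisfies $\xi(v)>0$ and $(\xi,\epsilon_v)<0$ for all $v$.

\begin{Theorem}\label{maincone}
Let $Q$ be a connected wild quiver with at least three vertices, and let $\cK$ be a fundamental cone. Then $\gamma(\alpha)=2d(\alpha)-O(d(\alpha)^{3/4})$ as $\alpha\to\infty$ in $\cK$.
\end{Theorem}

Theorem \ref{mainconj} follows from an explicit estimate.

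\begin{Theorem}\label{mainexplicit}
Let $\beta$ be a $\theta$-stable dimension vector with $m:=-\langle\beta,\beta\rangle\ge2$. Then for all $k\ge2$,
\[\gamma(k\beta)\ge d(k\beta)+mk(k-1)-2k\qquad\text{and}\qquad d(k\beta)\le mk^2+k+n.\]
Every connected wild quiver has such a dimension vector $\beta$, for some $\theta$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{mainconj}]
The implication (1)$\Rightarrow$(2) is in \cite{SW}, and (2)$\Rightarrow$(3) is clear. If $Q$ is wild, take $\beta$ as in Theorem \ref{mainexplicit}. That theorem and \eqref{range} show that $d(k\beta)\to\infty$ and $\gamma(k\beta)/d(k\beta)\to2$. So (3) fails.
\end{proof}

\subsection{Organisation of paper}
In Section 2 we study the separating variety for one family of torus actions. Counting its points modulo $q^2$ reveals a cohomology class of small degree, which forces it to need many equations. In Section 3 we find these torus actions inside Luna slices and prove Theorems \ref{mainexplicit} and \ref{maincone}. Sections 4 and 5 prove parts (b) and (a) of Theorem \ref{maindich}, and Section 6 gives examples.

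Topological lower bounds for numbers of equations are classical; see \cite{BS}. For the torus of rank one, whose quotient consists of the matrices of rank at most one, the least size of a separating set is given in \cite[Theorem~1.2]{DJ2}. The use of slices to study quiver quotients goes back to Le Bruyn and Procesi \cite{LP}. It was extended to moduli spaces in \cite{AL}, and related to representation type by Domokos \cite{Dom}.

\section{The separating variety for a torus}

All cohomology has rational coefficients. We begin with a standard obstruction.

\begin{Lemma}\label{stein}
Let $Z\subseteq\C^M$ be a closed algebraic cone. Suppose that near the origin $Z$ is the common zero set of $\nu$ holomorphic functions. Then $H^j_c(Z)=0$ for $j<M-\nu$.
\end{Lemma}

\begin{proof}
Let $B$ be a small open ball about the origin. Then $B\setminus Z$ is a union of $\nu$ Stein open sets with Stein intersections, and each of these has no cohomology above degree $M$. By the Mayer--Vietoris sequence, $H^i(B\setminus Z)=0$ for $i\ge M+\nu$. By Poincar\'e duality, $H^i_c(B\setminus Z)=0$ for $i\le M-\nu$. So for $j<M-\nu$ the outer terms of the exact sequence
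\[H^j_c(B)\to H^j_c(B\cap Z)\to H^{j+1}_c(B\setminus Z)\]
vanish. Finally, $B\cap Z$ is homeomorphic to $Z$ by radial scaling.
\end{proof}

Fix $k,m\ge2$. Let $W_{k,m}$ be the space of tuples $w=(w_{ij})$, where $w_{ij}\in\C^m$ and $i\ne j$ range over $\{1,\dots,k\}$. The torus $T=(\C^*)^k$ acts on $w_{ij}$ by the scalar $t_j/t_i$. Write $\sep_{k,m}$ for the separating variety of this action.

\begin{prop}\label{torus}
We have $H^j_c(\sep_{k,m})\ne0$ for some $j\le3k-1$.
\end{prop}

The point is that $j$ is small, whereas $\dim W_{k,m}=mk(k-1)$. The proof occupies the rest of this section.

\subsection{A stratification}
Attach to $w$ the directed graph with an arc $i\to j$ whenever $w_{ij}\ne0$. Its strongly connected components form a partition $\lambda$ of $\{1,\dots,k\}$. We write $r=r(\lambda)$ for the number of blocks.

For a block $b$, let $\cC_b$ be the set of tuples $(w_{ij})_{i,j\in b}$ whose graph is strongly connected. The torus $(\C^*)^b/\C^*$ acts freely on it. Let $\cA_\lambda$ be the set of values of the coordinates joining different blocks for which the induced graph on the blocks has no oriented cycle. Then
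\begin{equation}\label{stratW}
W_{k,m}=\bigsqcup_\lambda\ \cA_\lambda\times\prod_{b\in\lambda}\cC_b.
\end{equation}

Regard $w$ as a quiver representation with all dimensions equal to $1$. The closed orbit in $\overline{Tw}$ is that of its semisimplification, which is obtained by setting to zero the coordinates joining different blocks. So $(w,w')\in\sep_{k,m}$ exactly when $w$ and $w'$ have the same partition and are conjugate on each block. Hence
\begin{equation}\label{stratS}
\sep_{k,m}=\bigsqcup_\lambda\ \cA_\lambda\times\cA_\lambda\times\prod_{b\in\lambda}\bigl(\cC_b\times(\C^*)^{|b|-1}\bigr).
\end{equation}
Specialisation refines $\lambda$, so both stratifications come from filtrations by closed subsets.

We stratify $\cA_\lambda$ further by the heights of the blocks. The \emph{height} $h(b)$ is the length of the longest path starting at $b$ in the induced graph. Heights can only drop under specialisation, so this again comes from a closed filtration. For a given height function, the conditions on the coordinates leading out of $b$ are:
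\begin{itemize}
\item those leading to blocks of height at least $h(b)$ vanish;
\item those leading to blocks of height $h(b)-1$ are not all zero, if $h(b)>0$;
\item the others are arbitrary.
\end{itemize}
So each stratum is the product of an affine space with one punctured affine space for each block of positive height. Every factor which is not a point has dimension at least $m\ge2$.

\subsection{Weights}
The groups $H^j_c$ of a variety carry weight filtrations, which are compatible with the long exact sequence of a closed subvariety and with the K\"unneth formula \cite{PS}. Say that $Z$ has \emph{defect at most $\delta$} if $\Gr_wH^j_c(Z)=0$ whenever $w<j-\delta$. We use the following immediate consequences.
\begin{itemize}
\item Affine spaces have defect $0$, and punctured affine spaces have defect at most $1$.
\item Bounds on the defect add in products.
\item A bound valid for all the strata of a closed filtration is valid for their union.
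\item If $Z$ is closed in an affine space and has defect at most $\delta$, then its complement has defect at most $\delta+1$.
\end{itemize}

\begin{Lemma}\label{defect}
The variety $\sep_{k,m}$ has defect at most $3(k-1)$.
\end{Lemma}

\begin{proof}
Some block has height zero, so $\cA_\lambda$ has defect at most $r-1$.

We show by induction on $|b|$ that $\cC_b$ has defect at most $2(|b|-1)$. For $|b|=1$ it is a point. Otherwise, by \eqref{stratW} applied to $b$, its complement in affine space is the union of the strata with $r\ge2$. These have defect at most $(r-1)+2(|b|-r)\le2|b|-3$, as required.

It follows that each stratum in \eqref{stratS} has defect at most $2(r-1)+3(k-r)\le3(k-1)$.
\end{proof}

\subsection{Counting points}
Put
\[E(Z)=\sum_{j,w}(-1)^j\dim\Gr_wH^j_c(Z)\,q^{w/2}.\]
This is additive over stratifications and multiplicative in products, and $E(\C^M)=q^M$. For the varieties above it is the polynomial which counts points over $\mathbb{F}_q$.

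\begin{Lemma}\label{count}
We have $E(\sep_{k,m})\equiv(-1)^k(k-2)!\,q\pmod{q^2}$.
\end{Lemma}

\begin{proof}
All congruences are modulo $q^2$. An affine space of dimension at least $2$ has $E\equiv0$, and becomes $\equiv-1$ when punctured.

A stratum of $\cA_\lambda$ with a block of height $2$ has an affine factor of dimension at least $2$, so contributes nothing. The other strata are indexed by the proper subset of the blocks which have height $1$. Therefore
\[E(\cA_\lambda)\equiv\sum_{s=0}^{r-1}\binom rs(-1)^s=(-1)^{r-1}.\]
By \eqref{stratW}, for every $k\ge2$ we obtain
\[\sum_\lambda(-1)^{r(\lambda)-1}\prod_{b\in\lambda}E(\cC_b)\equiv0.\]
These relations determine all the $E(\cC_b)$ modulo $q^2$, starting from the value $1$ for $|b|=1$.

Exactly $\prod_b(|b|-1)!$ permutations have cycle partition $\lambda$, and the signs of all the permutations of $k\ge2$ letters sum to zero. So the solution is $E(\cC_b)\equiv(|b|-1)!$. Write $z(\sigma)$ for the number of cycles of $\sigma$. Then \eqref{stratS} gives
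\[E(\sep_{k,m})\equiv\sum_{\sigma\in S_k}(q-1)^{k-z(\sigma)}=\prod_{i=1}^{k-1}\bigl(1+i(q-1)\bigr).\]
The factor with $i=1$ is $q$, and the others have constant terms $-1,\dots,-(k-2)$.
\end{proof}

The values found here for $\cA_\lambda$ and $\cC_b$ are Euler characteristics of complexes of directed graphs studied by Bj\"orner and Welker \cite{BW}.

\begin{proof}[Proof of Proposition \ref{torus}]
By Lemma \ref{count}, $\Gr_2H^j_c(\sep_{k,m})\ne0$ for some $j$. By Lemma \ref{defect}, $j\le2+3(k-1)$.
\end{proof}

\section{Slices and wild quivers}

Let $x\in\vv_\alpha$ be a direct sum of $\theta$-stable representations. By King \cite{King}, the orbit of $(x,1)$ is closed in $\vv_\alpha\times\C$, where $\GL_\alpha$ acts on $\C$ by the character attached to $\theta$. The normal subgroup $\SL_\alpha$ acts trivially on $\C$, and its orbits inside this $\GL_\alpha$-orbit all have the same dimension. Hence $\SL_\alpha\cdot x$ is closed.

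Let $H$ be the stabiliser of $x$ in $\SL_\alpha$, and let $N$ be an $H$-stable complement to the tangent space of the orbit. Luna's slice theorem \cite{Luna} says that $y\mapsto x+y$ induces a morphism
\begin{equation}\label{luna}N\git H\to X_\alpha\end{equation}
which is \'etale at the origin. The normal space to the $\GL_\alpha$-orbit is $\Ext^1(x,x)$, and $H$ acts trivially on $\mathfrak{gl}_\alpha/\mathfrak{sl}_\alpha$. So $N$ is the direct sum of $\Ext^1(x,x)$ and a trivial module.

\begin{prop}\label{local}
In this situation, suppose that
\[x=x'\oplus\bigoplus_{i=1}^s\bigoplus_{j=1}^kS_{ij}\qquad(s\ge1,\ k\ge2),\]
where each $S_{ij}$ is $\theta$-stable and occurs in $x$ with multiplicity one. Suppose that $S_{ij}$ has dimension vector $\beta_i$, and that $m_i:=-\langle\beta_i,\beta_i\rangle\ge2$. Let $\bar x$ be the image of $x$ in $X_\alpha$.
\begin{enumerate}
\item[(i)] If a Zariski neighbourhood of $\bar x$ has an injective morphism to $\C^\nu$, then
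\[\nu\ge\dim N^H+\sum_{i=1}^s\bigl(2m_ik(k-1)-3k+1\bigr).\]
\item[(ii)] If $m_1\ge3$, then $X_\alpha$ is not a complete intersection at $\bar x$.
\end{enumerate}
\end{prop}

\begin{proof}
A $\theta$-stable representation has only scalar endomorphisms, and there are no nonzero homomorphisms between non-isomorphic ones. So $\Aut(x)=\Aut(x')\times T^s$, and $\dim\Ext^1(S_{ij},S_{il})=m_i$ for $j\ne l$. Thus $N$ contains the submodule
\[W=\bigoplus_i\bigoplus_{j\ne l}\Ext^1(S_{ij},S_{il})\cong\bigoplus_iW_{k,m_i},\]
on which $H$ acts through $T^s$.

The group $H$ contains all $(t_{ij})\in T^s$ with $\prod_jt_{ij}=1$ for every $i$. The scalars in each factor $T$ act trivially on $W$. Hence $H$ and $T^s$ have the same image in $\GL(W)$, and $\sep_{H,W}=\prod_i\sep_{k,m_i}$.

(i) The variety $N^H\times(W\git H)$ is closed in $N\git H$, and \eqref{luna} is injective on a Euclidean neighbourhood of the origin. Let $F$ be the pull-back of the given injective morphism to a neighbourhood of the origin in $N^H\oplus W$. Near the origin of $N^H\times W\times W$, the $\nu$ equations
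\[F(y+w)=F(w')\]
therefore define the cone $\{0\}\times\sep_{H,W}$. By Proposition \ref{torus} and the K\"unneth formula, this cone has nonzero cohomology with compact support in some degree at most $s(3k-1)$. Now apply Lemma \ref{stein} with $M=\dim N^H+2\dim W$.

(ii) The submodule $W_0=\Ext^1(S_{11},S_{12})\oplus\Ext^1(S_{12},S_{11})$ is a direct summand of $N$. So $W_0\git H$ is a retract of $N\git H$, compatibly with the origins. A $\C$-algebra $R$ of finite type is a complete intersection at a closed point if and only if the Andr\'e--Quillen homology $H_2(\C,R,\C)$ at that point vanishes \cite{Andre}. This group is functorial and is unchanged by \'etale maps. It therefore suffices to show that $W_0\git H$ is not a complete intersection at the origin.

This quotient is the variety of $m_1\times m_1$ matrices of rank at most one. It has codimension $(m_1-1)^2$, and its ideal needs $\binom{m_1}2^2$ generators. The second number is the larger when $m_1\ge3$.
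\end{proof}

To apply the proposition we need stable dimension vectors. The next lemma is a quantitative form of Kac's argument for the fundamental region \cite{Kac1}. We use Euclidean norms, and allow real linear forms $\theta$ in the definition of stability. Put $\theta_\beta=\langle\beta,\cdot\rangle-\langle\cdot,\beta\rangle$.

\begin{Lemma}\label{stable}
Let $Q$ be connected and let $\cK$ be a fundamental cone. There is an $\varepsilon>0$ such that a nonzero dimension vector $\beta\in\cK$ is $\theta$-stable whenever
\[\theta(\beta)=0\qquad\text{and}\qquad\bigl\|\theta-\theta_\beta/\|\beta\|\bigr\|\le\varepsilon.\]
\end{Lemma}

\begin{proof}
Suppose that the general element of $\vv_\beta$ has a subrepresentation with dimension vector $\beta'\ne0,\beta$. Put $\beta''=\beta-\beta'$. The pairs consisting of a representation and such a subrepresentation form a variety of dimension $\dim\vv_\beta+\langle\beta',\beta''\rangle$. So $\langle\beta',\beta''\rangle\ge0$, and
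\[\theta_\beta(\beta')=(\beta',\beta'')-2\langle\beta',\beta''\rangle\le(\beta',\beta'').\]
Writing $y_v=\beta'(v)/\beta(v)\in[0,1]$, direct expansion gives
\[(\beta',\beta'')=\sum_v\beta(v)(\beta,\epsilon_v)\,y_v(1-y_v)-\sum_a\beta(ta)\beta(ha)(y_{ta}-y_{ha})^2.\]

Since $Q$ is connected, the function $\sum_vy_v(1-y_v)+\sum_a(y_{ta}-y_{ha})^2$ vanishes on the unit cube only at $\mathbf0$ and $\mathbf1$. Near these two points its first sum is at least half the distance to them. It is therefore bounded below by a positive multiple of $\min(\|y\|,\|\mathbf1-y\|)$. As $\cK$ has compact base, we get
\[\theta_\beta(\beta')/\|\beta\|\le-c\min(\|\beta'\|,\|\beta''\|)\]
for a constant $c>0$ depending only on $Q$ and $\cK$.

A linear form of norm at most $\varepsilon$ which vanishes on $\beta$ takes a value at most $\varepsilon\min(\|\beta'\|,\|\beta''\|)$ at $\beta'$. So any $\varepsilon<c$ will do.
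\end{proof}

\begin{proof}[Proof of Theorem \ref{mainexplicit}]
The $\theta$-stable representations form a dense open subset of $\vv_\beta$, in which every $\GL_\beta$-orbit has codimension $m+1$. So we may take $x$ to be a direct sum of $k$ pairwise non-isomorphic ones.

In the notation of Proposition \ref{local} we then have $N=N^H\oplus W_{k,m}$. A general $H$-orbit in $W_{k,m}$ has dimension $k-1$, so \eqref{luna} gives
\[d(k\beta)\le\dim N^H+mk(k-1)-(k-1).\]
Together with Proposition \ref{local}(i), this is the first inequality. The second holds because $d(k\beta)$ is at most the codimension of $\SL_{k\beta}\cdot x$, which is at most $mk^2+n+\dim H$.

Now let $Q$ be connected and wild. Consider the symmetric adjacency matrix of its underlying graph, in which a loop counts twice. Since the graph is neither Dynkin nor Euclidean, this matrix has a positive eigenvector with eigenvalue greater than $2$. Rational approximation gives a positive integral $\beta$ with $(\beta,\epsilon_v)<0$ for all $v$. Then $\langle\beta,\beta\rangle<0$, and after doubling $\beta$ we have $m\ge2$. By Lemma \ref{stable}, $\beta$ is $\theta_\beta$-stable.
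\end{proof}

\begin{proof}[Proof of Theorem \ref{maincone}]
Choose a fundamental cone $\cK'$ containing $\cK\setminus\{0\}$ in its interior. Let $\alpha\in\cK$, and put $L=\|\alpha\|$ and $l=\lfloor\sqrt L\rfloor$. We identify linear forms with vectors. Since $n\ge3$, there is a unit vector $u$ orthogonal to both $\alpha$ and $\theta_\alpha$.

For constants $C$ and $j\in\Z_{>0}$ to be fixed below, choose $\delta\in\alpha+l\Z^{Q_0}$ with $\|\delta-Clu\|\le nl$. Put
\[\beta=(\alpha-\delta)/l,\qquad\beta'=\delta+j\beta,\qquad k=l-j,\]
so that $\alpha=k\beta+\beta'$. Let $\theta$ be the orthogonal projection of $\theta_\alpha/L$ to the orthogonal complement of $\alpha$ and $\delta$. It vanishes on $\beta$ and $\beta'$, and is a positive multiple of a weight. The following estimates are uniform in $\alpha$.
\begin{itemize}
\item We have $\|\theta-\theta_\alpha/L\|=O(1/C)$, because $\theta_\alpha$ is orthogonal to $\alpha$ and $u$.
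\item As $L\to\infty$, we have $\|\beta\|\sim\sqrt L$, and the angle between $\beta$ and $\alpha$ tends to zero.
\item The angle between $\beta'$ and $\beta$ is $O((C+n)/j)$.
\end{itemize}
Fix first $C$ and then $j$ sufficiently large. For large $L$, both $\beta$ and $\beta'$ then lie in $\cK'$, and both are $\theta$-stable by Lemma \ref{stable}.

Put $m=-\langle\beta,\beta\rangle$, which has order $L$. Apply Proposition \ref{local}(i) with $s=1$, taking $x'$ to be stable with dimension vector $\beta'$. Since $k\beta=\alpha+O(\sqrt L)$, we obtain
\[\gamma(\alpha)\ge2mk(k-1)-3k+1=-2\langle\alpha,\alpha\rangle-O(L^{3/2}).\]
By Lemma \ref{stable}, a general element of $\vv_\alpha$ is $\theta_\alpha$-stable, so has finite stabiliser in $\SL_\alpha$. Hence $d(\alpha)\le n-\langle\alpha,\alpha\rangle$. As $-\lang\alpha,\alpha\rangle$ has order $L^2$, the theorem follows from \eqref{range}.
\end{proof}

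\section{Wild dimension vectors}

From now on we delete the vertices where $\alpha$ vanishes, so that $\alpha$ is \emph{sincere}. The ring $\SI(Q,\alpha)$ is the direct sum of its weight spaces $\SI(Q,\alpha)_\theta$, on which $\GL_\alpha$ acts by $\prod_v\det(g_v)^{\theta(\epsilon_v)}$.

\subsection{Removing oriented cycles}
We recall a standard construction. Let $Q'$ have two vertices $v^+,v^-$ and an arrow $e_v\colon v^+\to v^-$ for each $v\in Q_0$. Let it also have an arrow $(ta)^+\to(ha)^-$ for each arrow $a$ of $Q$. Then $Q'$ is acyclic. Put $\alpha'(v^\pm)=\alpha(v)$.

Representations of $Q$ are equivalent to those representations of $Q'$ in which every $e_v$ is invertible. This equivalence preserves the Euler form and canonical decompositions, so $\omega(\alpha')=\omega(\alpha)$. The corresponding open subset of $\vv_{\alpha'}$ is isomorphic to $\GL_\alpha\times\vv_\alpha$. Writing $D_v=\det e_v$ and $D=\prod_vD_v$, and taking invariants, we get
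\begin{equation}\label{double}
\SI(Q',\alpha')[D^{-1}]\cong\SI(Q,\alpha)[D_v^{\pm1}:v\in Q_0].
\end{equation}
We may therefore use the following known results for acyclic quivers.

\begin{prop}\label{known}
Let $Q$ be acyclic and let $\alpha$ be sincere.
\begin{enumerate}
\item[(i)] \textup{(\cite{Kac2}, \cite[Theorem~3.8]{Sch})} The field $\C(\vv_\alpha)^{\GL_\alpha}$ has transcendence degree $\sum(1-\langle\beta,\beta\rangle)$, summed over the canonical decomposition of $\alpha$. The canonical decomposition of $p\alpha$ arises by replacing each summand $\beta$ with $\langle\beta,\beta\rangle<0$ by $p\beta$, and repeating every other summand $p$ times.
\item[(ii)] \textup{(\cite{DW1}, \cite[Sections~2 and 3]{DW2})} The set $\Sigma(\alpha)$ of weights with $\SI(Q,\alpha)_\theta\ne0$ is the set of lattice points in a rational polyhedral cone, and $\Sigma(p\alpha)=\Sigma(\alpha)$. For $\theta\in\Sigma(\alpha)$, a general element of $\vv_\alpha$ is $\theta$-semistable. On passing from $\alpha$ to $p\alpha$, the dimension vectors of its $\theta$-stable composition factors change by the rule in \textup{(i)}.
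\item[(iii)] \textup{(\cite[Theorem~1]{DW1})} If $\theta\in\Sigma(\alpha)$ then $\theta=\langle\mu,\cdot\rangle$ for a dimension vector $\mu$, and $\SI(Q,\alpha)_\theta$ is spanned by Schofield's determinants $c^U$ with $U\in\vv_\mu$. Here $c^U(M)$ is defined when $\theta$ vanishes on the dimension vector of $M$, and is polynomial in $U$ and $M$. It is nonzero exactly when $\Hom(U,M)=\Ext^1(U,M)=0$. It is multiplicative on direct sums in $M$, up to a sign depending only on the dimension vectors.
\item[(iv)] \textup{(\cite[Theorem~2.22]{DW2})} If $\dim\SI(Q,\alpha)_\theta=1$, then $\dim\SI(Q,\alpha)_{a\theta}=1$ for all $a\ge1$.
\end{enumerate}
\end{prop}

Since $\SL_\alpha$ has no nontrivial characters, $\C(\vv_\alpha)^{\SL_\alpha}$ is the field of fractions of $\SI(Q,\alpha)$. Its transcendence degree over $\C(\vv_\alpha)^{\GL_\alpha}$ is at most $n$. So \eqref{double} and Proposition \ref{known}(i) give, for every quiver,
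\[d(p\alpha)=\omega(\alpha)p^2+O(p).\]
They also show that multiples of tame dimension vectors are tame.

\subsection{Proof of Theorem \ref{maindich}(b)}
We work with $Q'$, and choose a weight $\theta$ in the relative interior of the cone spanned by $\Sigma(\alpha')$. For every $\sigma\in\Sigma(\alpha')$ we have $a\theta-\sigma\in\Sigma(\alpha')$ when $a$ is large. So every nonzero weight vector in $\SI(Q',p\alpha')$ divides a nonzero semi-invariant whose weight is a multiple of $\theta$. This has two consequences.

First, every $\GL_{p\alpha'}$-invariant rational function is a quotient of two semi-invariants of some weight $a\theta$. So these functions form the function field of King's moduli space $\mathcal M_\theta(p\alpha')$. By Proposition \ref{known}(i),
\begin{equation}\label{moddim}\dim\mathcal M_\theta(p\alpha')=\omega(\alpha)p^2+O(p).\end{equation}

Second, a semi-invariant of weight $a\theta$ vanishes at a $\theta$-semistable representation if and only if it vanishes at the direct sum of its $\theta$-stable composition factors. Apply this to a nonzero such semi-invariant divisible by $D$. It shows that every $e_v$ is invertible on each composition factor of a general $M\in\vv_{\alpha'}$.

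Let $\beta_1,\dots,\beta_s$ be the dimension vectors of those factors of $M$ with $\langle\beta_i,\beta_i\rangle<0$. Put $\omega'=-\sum_i\langle\beta_i,\beta_i\rangle$, so that $\omega'\ge s$. By Proposition \ref{known}(ii), a general element of $\vv_{p\alpha'}$ has factors with dimension vectors $p\beta_1,\dots,p\beta_s$, together with $O(p)$ real or isotropic factors. A stable representation with dimension vector $\beta$ depends on $1-\langle\beta,\beta\rangle$ parameters. Hence $\dim\mathcal M_\theta(p\alpha')\le\omega'p^2+O(p)$, and \eqref{moddim} gives
\[\omega'\ge\omega(\alpha)>0.\]

Let $p\ge4$ and $k=\lfloor p/2\rfloor$. Each $2\beta_i$ is $\theta$-stable by Proposition \ref{known}(ii). For $1\le j\le k$, choose general representations $S_{ij}$ with dimension vector $2\beta_i$. The arrows $e_v$ are invertible on them, because this is an open condition which holds on the sum of two copies of a factor of $M$.

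Let $x'$ be the sum of $2k$ copies of each remaining factor of $M$. If $p$ is odd, add to $x'$ one further copy of every factor of $M$. Then $x=x'\oplus\bigoplus S_{ij}$ has dimension vector $p\alpha'$ and satisfies $D(x)\ne0$. It meets the hypotheses of Proposition \ref{local}, with $m_i=-4\langle\beta_i,\beta_i\rangle\ge4$.

By \eqref{double}, the open subset $D\ne0$ of $X_{p\alpha'}$ is $X_{p\alpha}\times(\C^*)^n$. Proposition \ref{local}(ii) therefore shows that $\SI(Q,p\alpha)$ is not a complete intersection. This open subset has an injective morphism to $\C^{\gamma(p\alpha)+n}$, so Proposition \ref{local}(i) gives
\[\gamma(p\alpha)+n\ge8\omega'k(k-1)-s(3k-1)\ge\omega(\alpha)(8k^2-11k+1)\ge2\omega(\alpha)p(p-5).\]
The last assertion of (b) follows from \eqref{range}. \qed

\section{Tame dimension vectors}

Until the final proof of this section, $Q$ is acyclic and $\alpha$ is sincere and tame. Write $R=\SI(Q,\alpha)$, with weight spaces $R_\theta$, so that $R_0=\C$. We call the weight vectors of $R$ \emph{homogeneous}. As $\GL_\alpha$ is connected, the irreducible factors in $\C[\vv_\alpha]$ of a homogeneous element are homogeneous elements of $R$. So homogeneous elements factor uniquely into homogeneous primes.

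We shall obtain $R$ from a polynomial ring by splitting a few of its primes. The resulting presentation resembles those of Hausen and S\"u{\ss} for Cox rings \cite{HS}.

\subsection{The field of rational invariants}
Let $\delta_1,\dots,\delta_s$ be the distinct isotropic roots in the canonical decomposition of $\alpha$, with multiplicities $m_1,\dots,m_s$. The real summands of a general representation add up to a fixed representation $M_0$. A general element of $\vv_\alpha$ is thus isomorphic to
\begin{equation}\label{generic}
M_0\oplus\bigoplus_{i=1}^s\bigoplus_{l=1}^{m_i}M_{il},\qquad M_{il}\in\vv_{\delta_i}\text{ general}.
\end{equation}
The field of rational $\GL_{\delta_i}$-invariants on $\vv_{\delta_i}$ has transcendence degree one. By L\"uroth's theorem it equals $\C(\tau_i)$ for some $\tau_i$.

Restricted to the representations \eqref{generic}, a rational $\GL_\alpha$-invariant becomes a function of the values $\tau_i(M_{il})$ which is symmetric in $l$ for each $i$. This embeds $\C(\vv_\alpha)^{\GL_\alpha}$ in the function field of
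\[B=\prod_i\operatorname{Sym}^{m_i}\PP^1=\prod_i\PP^{m_i}.\]
By the Krull--Schmidt theorem, distinct general points of $B$ give non-isomorphic representations. By Rosenlicht's theorem, rational invariants separate these. Hence $\C(\vv_\alpha)^{\GL_\alpha}=\C(B)$.

Let $A=\bigoplus_{\be\in\mathbb N^s}A_\be$ be the multihomogeneous coordinate ring of $B$, which is a polynomial ring. For $\lambda\in\PP^1$, let $\ell_{i,\lambda}$ be a linear form on $\PP^{m_i}$ vanishing on the tuples which contain $\lambda$. For fixed $i$, any $m_i+1$ of these forms are a basis of the linear forms.

Clear denominators in the affine coordinates of $\PP^{m_i}$, viewed as rational functions on $\vv_\alpha$. This gives a linear map from the linear forms on $\PP^{m_i}$ to some $R_{\theta_i}$. It preserves ratios, and its image has no common factor. Together these maps define a homomorphism $\iota\colon A\to R$. It is injective on each $A_\be$, and $\iota(A_\be)$ has weight $\theta(\be)=\sum e_i\theta_i$ and no common factor.

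\begin{Lemma}\label{weightspace}
If $R_\theta\ne0$, then $R_\theta=g\,\iota(A_\be)$ for some $\be$, where $g$ is a greatest common divisor of the elements of $R_\theta$.
\end{Lemma}

\begin{proof}
By Proposition \ref{known}(iii), $R_\theta$ is spanned by the $c^U$ with $U\in\vv_\mu$. Fix $U_0$ such that $c^{U_0}\ne0$ on $\vv_\alpha$. Then $c^{U_0}$ is defined and nonzero on each summand in \eqref{generic}.

On $\vv_{\delta_i}$, the functions $c^U/c^{U_0}$ lie in a finite-dimensional subspace of $\C(\tau_i)$. We can therefore write them as $q_i^U/q_i^{U_0}$, where the $q_i^U$ are binary forms of a fixed degree $e_i$. These forms depend polynomially on $U$ and, as $U$ varies, have no common zero.

Let $\Pi^U\in A_\be$ be the product of the $\ell_{i,\lambda}$, taken over all $i$ and all zeros $\lambda$ of $q_i^U$ with multiplicity. Evaluate on \eqref{generic} and use multiplicativity. This shows that, whenever $c^U\ne0$ on $\vv_\alpha$, it is a nonzero scalar multiple of $g\,\iota(\Pi^U)$. Here $g=c^{U_0}/\iota(\Pi^{U_0})$ does not depend on $U$.

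Let $f$ be a homogeneous prime. For each $i$, it divides $\iota(\ell_{i,\lambda})$ for at most $m_i$ values of $\lambda$, since otherwise it would divide the images of all the linear forms on $\PP^{m_i}$. As $\vv_\mu$ is irreducible, a general $U$ has $c^U\ne0$ and has every $q_i^U$ nonzero at these values. Then $f\nmid\iota(\Pi^U)$, so $g$ has no pole along $f$.

Hence $g\in R$ and $R_\theta\subseteq g\,\iota(A_\be)$. The reverse inclusion holds by comparing weights. As $\iota(A_\be)$ has no common factor, $g$ is the greatest common divisor.
\end{proof}

Apply the lemma to $\theta=\theta(\be')$. Then $g$ is constant and $\iota(A_{\be'})\subseteq R_\theta=\iota(A_\be)$. Every ratio of forms of degree $\be'$ is thus a ratio of forms of degree $\be$, so $\be\ge\be'$ componentwise. Now $\iota(A_{\be-\be'})\subseteq R_0=\C$, which forces $\be=\be'$.

It follows that the $\theta_i$ are linearly independent and that $\iota$ is injective. From now on we regard $A$ as a subring of $R$.

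\begin{Lemma}\label{coprime}
Nonzero homogeneous elements which are coprime in $A$ are coprime in $R$.
\end{Lemma}

\begin{proof}
Let $P\in A_\be$ and $P'\in A_{\be'}$ be coprime in $A$, and let $F$ be their greatest common divisor in $R$. The space $Y=PA_{\be'}+P'A_\be$ has no common factor in $A$, and $Y/F$ has no common factor in $R$. By Lemma \ref{weightspace}, the weight space containing $Y/F$ lies in $A$.

So $F=F_1/F_2$ with $F_1,F_2$ coprime elements of $A$. Then $F_1$ divides every element of $Y$ in $A$, and is therefore constant. Hence $F$ is a unit of $R$.
\end{proof}

\subsection{Generators and relations}
Call a homogeneous prime of $R$ \emph{rigid} if it spans its weight space. By Lemma \ref{weightspace}, every homogeneous prime of $R$ is either rigid or lies in $A$. It cannot be both, since $\dim A_\be\ge2$ for $\be\ne0$.

A rigid prime must occur, up to a scalar, in every homogeneous generating set. So up to scalars there are only finitely many, say $f_1,\dots,f_r$, and $R=A[f_1,\dots,f_r]$.

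\begin{Theorem}\label{presentation}
There is an isomorphism
\[R\cong A[T_1,\dots,T_r]/(P_1-\mathsf m_1,\dots,P_t-\mathsf m_t),\]
where $t\le n$, the $P_j$ are homogeneous primes of $A$, and the $\mathsf m_j$ are nonconstant monomials in disjoint sets of the variables $T_i$. This presents $R$ as a complete intersection.
\end{Theorem}

\begin{proof}
Say that a homogeneous prime $P$ of $A$ \emph{splits} if it is not prime in $R$. By Lemma \ref{coprime}, no prime factor in $R$ of such a $P$ lies in $A$. After scaling, $P$ is therefore a monomial $\mathsf m_P$ in the $f_i$. By the same lemma, these monomials are pairwise coprime, so only finitely many primes $P_1,\dots,P_t$ split. Each $\mathsf m_P$ involves at least two of the $f_i$. This follows from Proposition \ref{known}(iv), because the weight space of $P$ has dimension at least $2$.

Call a monomial in the $f_i$ \emph{reduced} if no $\mathsf m_P$ divides it. We claim that distinct reduced monomials have distinct weights modulo $\Lambda=\bigoplus\Z\theta_i$. Suppose that reduced monomials $u,u'$ have congruent weights. Then $u/u'$ is a quotient of homogeneous elements of $A$, since $\C(\vv_\alpha)^{\GL_\alpha}=\C(B)$. Factor this quotient into primes of $A$. By unique factorisation in $R$, only split primes can occur, so $u/u'=\prod_P\mathsf m_P^{z_P}$ up to a scalar. If $z_P>0$ then $\mathsf m_P$ divides $u$, and if $z_P<0$ then it divides $u'$. So every $z_P$ is zero and $u=u'$, proving the claim.

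Let $\mathsf m_j$ be $\mathsf m_{P_j}$ written in the variables $T_i$. The displayed quotient maps onto $R$ and is spanned over $A$ by the reduced monomials. By the claim, their images in the domain $R$ are linearly independent over $A$. So the map is an isomorphism.

Setting the variables of $A$ equal to zero turns the relations into $t$ pairwise coprime monomials. Since $R$ is positively graded by polynomial degree, it follows that $\dim R\le\dim A+r-t$. So the $t$ relations define a complete intersection.

Finally, choose one prime factor of each $\mathsf m_P$. Every monomial in these $t$ primes is reduced. By the claim, their weights are linearly independent, so $t\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maindich}(a)]
Multiples of tame dimension vectors are tame, so we may take $p=1$. For acyclic $Q$ the result is Theorem \ref{presentation}.

In general, that theorem presents $\SI(Q',\alpha')$ as a complete intersection with $t\le2n$ relations. By \eqref{double},
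\[\SI(Q,\alpha)\cong\SI(Q',\alpha')/(D_v-1:v\in Q_0),\]
and $d(\alpha)=d(\alpha')-n$. So $\SI(Q,\alpha)$ is a complete intersection with $t+n\le3n$ relations in $d(\alpha)+t+n$ generators.
\end{proof}

\section{Examples}

\begin{eg}[Matrix invariants]
Let $Q$ have one vertex and $l\ge2$ loops, so that $d(p)=(l-1)p^2+1$. For $l\ge3$ and $p\ge2$, Theorem \ref{mainexplicit} with $\beta=1$ gives
\[\gamma(p)\ge d(p)+(l-1)p(p-1)-2p.\]
The excess over $d(p)$ is quadratic in $p$, whereas that obtained in \cite{E3} is $p-1$. For two matrices, Theorem \ref{maindich} gives $\gamma(p)=2p^2+O(p)$.
\end{eg}

\begin{eg}[Matrix semi-invariants]
Let $Q$ be the Kronecker quiver with $l\ge4$ arrows. Taking $\beta=(1,1)$ gives, for $p\ge2$,
\[\gamma(p,p)\ge d(p,p)+(l-2)p(p-1)-2p.\]
For four $3\times3$ matrices this reads $\gamma\ge d+6=26$. So there is no hypersurface separating set in that case, as anticipated in the final remark of \cite{E3}.
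\end{eg}

\begin{eg}[Multiples are needed]
Let $Q$ consist of a loop at one vertex and an arrow from that vertex to a second. The dimension vector $\beta=(l,1)$ is stable for a suitable weight, and $\langle\beta,\beta\rangle=1-l$. So $\beta$ is wild for $l\ge2$. Nevertheless $\SI(Q,\beta)$ is a polynomial ring \cite{E4}. For $l\ge3$, Theorem \ref{mainexplicit} gives $\gamma(3\beta)\ge d(3\beta)+6(l-2)$.
\end{eg}

\begin{rem}
The formula $\gamma(p\alpha)=2d(p\alpha)-O(p)$ holds for every $\alpha$, tame or wild. In this generality its error term cannot be improved, since the quiver with one loop has $\gamma(p)=d(p)=p$.

We have not determined the exact value of $\gamma(p\alpha)$ for wild $\alpha$. Nor do we know whether Theorem \ref{maincone} extends to quivers with two vertices. There, an indivisible dimension vector cannot be split into many parts on which a nonzero weight vanishes, so our proof does not apply.
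\end{rem}

\end{document}
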